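\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\K}{\mathbb K}
\newcommand{\ff}{\mathbf f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Coideal quantizations of the nilradical]{Coideal quantizations of the positive nilradical for semisimple and Kac--Moody algebras}
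\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matassa proved that the positive nilradical of a semisimple Lie algebra, decomposed along a chain of Levi factors, has a unique equivariant quantization as a left coideal, provided no component has type $F_4$, $E_7$ or $E_8$. We prove his conjecture that this restriction is unnecessary, for every $q$ that is not a root of unity. We then treat symmetrizable Kac--Moody algebras, with $q$ transcendental. In affine type and for hyperbolic algebras of rank two we count the quantizations: there is one for $A_1^{(1)}$, there are two for $A_n^{(1)}$ with $n\ge2$, and there are none otherwise. For any indecomposable algebra and any proper finite-dimensional Levi factor, a quantization with the correct classical limit exists exactly in finite type and in type $A_n^{(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

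\subsection{Background}

For a Lie subalgebra $\n\subset\g$, the subspace $\mathbb C\oplus\n$ is a coideal of $U(\g)$. Coideals of the same size in $U_q(\g)$ are natural quantum analogues of $\n$, and they provide tangent spaces for covariant differential calculi.

Matassa \cite{Ma} constructed such coideals for the positive nilradical, one degree at a time, in tensor powers of a module over a Levi factor. His argument reaches degree three with the help of a computer check, whereas $F_4$ and $E_7$ need degree four and $E_8$ needs degree six. We replace the coideal by a dual cyclic module. This treats all degrees together and makes sense for every symmetrizable Kac--Moody algebra.

\subsection{Setting}

Let $\g$ be a symmetrizable Kac--Moody algebra with nodes $I$ and positive part $\n$. For $S\subset I$, let $\fl_S$ be the Levi factor and let $\n_S$ be the sum of the positive root spaces outside $\fl_S$. Quantized enveloping algebras are taken over a field $\K$ of characteristic zero, with
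\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
We write $\triangleright$ for the left adjoint action.

\begin{definition}
A \emph{coideal quantization} of $\n_S$ is a subspace $\n_S^q\subset U_q(\n)$, graded by the root lattice, such that:
\begin{itemize}
\item $\n_S^q$ and $\n_S$ have the same dimension in every degree,
\item $U_q(\fl_S)\triangleright\n_S^q\subset\n_S^q$,
\item $\K\oplus\n_S^q$ is a left $U_q(\mathfrak b)$-coideal.
\end{itemize}
\end{definition}

A \emph{chain} is a sequence $S_1\subset\cdots\subset S_{r+1}=I$ with $|S_k|=k-1$. It gives a decomposition $\n=\n_1\oplus\cdots\oplus\n_r$, where $\n_k$ is the nilradical attached to $S_k$ in the algebra with nodes $S_{k+1}$. Each $\n_k$ is graded by the simple root in $S_{k+1}\setminus S_k$. A \emph{quantization of the chain} is a choice of a coideal quantization $\n_k^q$ of each $\n_k$.

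In finite type this is the notion of \cite{Ma}, except that Matassa also asks the component $\n^q_{k,n}$ of degree $n$ to lie in the $n$-fold product of $\n^q_{k,1}$. That condition turns out to be automatic (Lemma~\ref{lem:products}).

\subsection{Results}

By \cite[Theorem 1.4]{Ma}, every chain has a unique quantization if $q$ is transcendental and $\g$ is semisimple without components $F_4$, $E_7$, $E_8$. Our first result proves \cite[Conjecture 1.5]{Ma} and weakens the assumption on $q$.

\begin{theorem}\label{thm:finite}
Let $\g$ be any semisimple Lie algebra, and suppose that $q$ is not a root of unity. Then every chain has a unique quantization, and $\n^q_{k,n}$ lies in the $n$-fold product of $\n^q_{k,1}$.
\end{theorem}

The other results determine how far this extends. In all of them $q$ is transcendental over $\mathbb Q$.

\begin{theorem}\label{thm:count}
Let $\g$ be of affine type, or of indefinite type and rank two. The number of quantizations of any chain is one for $A_1^{(1)}$, two for $A_n^{(1)}$ with $n\ge2$, and zero in all other cases.
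\end{theorem}

\begin{corollary}\label{cor:sub}
\begin{enumerate}
\item No chain has a quantization if the diagram of $\g$ has an edge with $a_{ij}a_{ji}>4$, or an affine subdiagram not of type $A_n^{(1)}$.
\item For simply laced $\g$, every chain has a unique quantization if and only if $\g$ is finite-dimensional.
\end{enumerate}
\end{corollary}

To cover all Cartan matrices we ask for the correct classical limit. We call a coideal quantization \emph{regular} if the positive-degree part of its dual module specializes at $q=1$ to $\n_S$ with the adjoint action (Definition~\ref{def:regular}).

\begin{theorem}\label{thm:all}
Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra, and let $S\subsetneq I$ be of finite type, possibly empty. Then $\n_S$ has a regular coideal quantization if and only if $\g$ is of finite type or of type $A_n^{(1)}$.
\end{theorem}

In affine type the obstruction is a single determinant. In indefinite type we show that the dual module can have no defining relations far inside the imaginary cone, and that this contradicts the growth of the root multiplicities.

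Regularity is not assumed in Theorems~\ref{thm:finite} and~\ref{thm:count} or in Corollary~\ref{cor:sub}. For the indefinite algebras not covered by Corollary~\ref{cor:sub}(1), we do not know whether Theorem~\ref{thm:all} holds without regularity, or for $S$ of infinite type.

\subsection{Existing literature}

The closest work is \cite{Ma}. Coideals spanned by Lusztig's root vectors were found in type $A$ by \'O~Buachalla and Somberg \cite{OS}. Carotenuto, Hohlweg and Papi \cite{CHP} classified them, and showed that there are none for $G_2$, $F_4$ and $E_8$.

Passing from modules to coideals is a form of the $L$-functional construction \cite{RTF}; see also \cite{JL}. The special role of $A_n^{(1)}$ parallels Drinfeld's observation that the adjoint representation lifts to the Yangian only in type $A$ \cite{Dr}. Locating relations with a Casimir operator goes back to Gabber and Kac \cite{GK}, and our operator is a truncated variant of the one in \cite[Chapter 6]{Lu}. The appendix adapts the vanishing argument of Akizuki and Nakano \cite{AN}. Nakano identities for affine and Kac--Moody algebras were developed in \cite{Te,FGT,Sl}.

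\subsection{Organization}

Sections~\ref{sec:classical} and~\ref{sec:quantum} collect the facts we use. Section~\ref{sec:coideal} introduces dual modules and settles finite type, and Section~\ref{sec:affine} settles affine type. Section~\ref{sec:relations} contains the bound on relations, which Section~\ref{sec:indefinite} applies to indefinite type. Appendix~\ref{sec:appendix} proves a vanishing result for Lie algebra homology.

\section{Classical preliminaries}\label{sec:classical}

Our reference is \cite{Kac}. The invariant form satisfies $(\al_i,\al_j)=d_ia_{ij}$ and $(\rho,\al_i)=d_i$, with coprime positive integers $d_i$. For $\be=\sum\be_i\al_i$ in the root lattice, put
\begin{gather*}
|\be|=\sum\be_i,\qquad |\be|_i=|\be|-\be_i,\qquad w_i(\be)=-(\be,\al_i)/d_i,\\
g(\be)=-(\be,\be),\qquad \kappa(\be)=g(\be)+2(\rho,\be).
\end{gather*}
An element $\be$ of the positive cone $Q^+$ is \emph{antidominant} if all $w_i(\be)\ge0$.

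The $\n$-module $\n_S$ is generated by the $e_i$ with $i\notin S$. It has finite codimension in $\n$ when $S$ is of finite type. The series
\[
D=\prod_{\al>0}(1-x^\al)^{\dim\g_\al}=\sum_{w\in W}(-1)^{\ell(w)}x^{\rho-w\rho}
\]
has coefficients $0,\pm1$, and $1/D=\ch U(\n)$. In indefinite type $\n$ has exponential growth, because it contains a non-abelian graded free Lie algebra \cite[Corollary 11.12]{Kac}.

The contravariant form is positive definite on the split real form of $\n$ \cite[Theorem 11.7]{Kac}. The Chevalley--Eilenberg boundary $\partial$ on $\Lambda\n$ and its adjoint satisfy \cite{Ku,FW}
\begin{equation}\label{eq:laplace}
\partial\partial^*+\partial^*\partial=\tfrac12\kappa(\be)\quad\text{in degree }\be .
\end{equation}

\begin{lemma}\label{lem:norm}
If $\be$ is antidominant and $\ga\le\be$ is a positive root, then $g(\ga)\le g(\be)$.
\end{lemma}

\begin{proof}
If $\ga$ is real, then $g(\ga)<0\le g(\be)$. Otherwise simple reflections lower $\ga$ to an antidominant root $\ga'$, and $(\ga',\ga')\ge(\ga',\be)\ge(\be,\be)$.
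\end{proof}

\section{Quantum preliminaries}\label{sec:quantum}

\subsection{The positive part}

We follow \cite{Lu}, and \cite{Ja} for finite type with $q$ not a root of unity. Put $q_i=q^{d_i}$, with quantum integers $[n]_i$. Let $\ff$ be the algebra with generators $\theta_i$ and the quantum Serre relations, and let $\ff_+$ be its augmentation ideal. The maps $x\mapsto x^+$ and $x\mapsto x^-$ send $\theta_i$ to $E_i$ and $F_i$. We use the first to identify $\ff$ with $U_q(\n)$.

There is a nondegenerate symmetric form on $\ff$ with $(\theta_i,\theta_i)=(1-q_i^{-2})^{-1}$. Up to Cartan factors in the first leg, the coproduct is the transpose of multiplication. The skew derivations ${}_ir$ and $r_i$ satisfy
\begin{equation}\label{eq:form}
(\theta_iy,x)=(\theta_i,\theta_i)(y,{}_ir(x)),\qquad
(y\theta_i,x)=(\theta_i,\theta_i)(y,r_i(x)),
\end{equation}
and, by \cite[3.1.6]{Lu},
\begin{equation}\label{eq:comm}
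[x^+,F_i]=\frac{r_i(x)^+K_i-K_i^{-1}{}_ir(x)^+}{q_i-q_i^{-1}},\qquad
[E_i,x^-]=\frac{K_i\,{}_ir(x)^--r_i(x)^-K_i^{-1}}{q_i-q_i^{-1}} .
\end{equation}

A \emph{module} is a $Q^+$-graded $\ff$-module with finite-dimensional components. We write $F_i$ for the action of $\theta_i$, and let $K_i$ act in degree $\be$ by $q_i^{w_i(\be)}$. An \emph{$S$-module} also has operators $E_j$ of degree $-\al_j$, for $j\in S$, with $[E_j,F_i]=\delta_{ij}(K_j-K_j^{-1})/(q_j-q_j^{-1})$.

\subsection{Specialization}

Let $q$ be transcendental. By Chevalley's extension theorem there is a valuation ring $R\supset\mathbb Q[q]$ of $\K$ whose maximal ideal contains $q-1$. Let $\Bbbk$ be its residue field. The $R$-algebra $\ff_R$ generated by the $\theta_i$ is free in each degree, and $\ff_R\otimes\Bbbk=U(\n)$ over $\Bbbk$ \cite[33.1.3]{Lu}. When $\n$ acts on a module, we identify it with the negative part of $\g$ by $e_i\mapsto f_i$.

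\subsection{Crystal lattices}

Again let $q$ be transcendental. Extend the absolute value of $\mathbb Q(q)$ at infinity to a non-archimedean absolute value on $\K$. Thus $|q|>1$ and $|[n]_i|=|q_i|^{n-1}$ for $n\ge1$.

Let $\mathbf B$ be the canonical basis of $\ff$, and let $\cL$ be its span over $\{c\in\K:|c|\le1\}$. We use the following facts from \cite{Kas} and \cite[Chapters 14, 17, 18]{Lu}.
\begin{itemize}
\item[(C1)] The basis $\{b^*\}$ dual to $\mathbf B$ lies in $\cL$. The antiautomorphism $\sigma$ fixing the $\theta_i$ preserves $\mathbf B$. Every $b\ne1$ in $\mathbf B$ lies in some $\theta_i\ff$.
\item[(C2)] Every $u\in\ff$ is uniquely a sum $\sum u_n\theta_i^{(n)}$ with $r_i(u_n)=0$. It lies in $\cL$ if and only if all $u_n$ do.
\item[(C3)] For dominant $\Lambda$, let $\cL(\Lambda)$ be the image of $\cL$ in the simple module $V(\Lambda)=\ff/\sum_j\ff\theta_j^{\Lambda_j+1}$. Let $y=\sum F_i^{(n)}y_n$ be the \emph{string decomposition} of a weight vector, so that $E_iy_n=0$, and $y_n=0$ whenever $F_i^{(n)}y_n=0$. Then $y\in\cL(\Lambda)$ if and only if all $y_n\in\cL(\Lambda)$.
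\end{itemize}

\section{Coideal property}\label{sec:coideal}

\subsection{Dual modules}

\begin{proposition}\label{prop:dual}
Put $\cC=\K\oplus\n_S^q$. The assignment $\n_S^q\mapsto M=\ff/\cC^\perp$ is a bijection from coideal quantizations of $\n_S$ to isomorphism classes of $S$-modules $M=\K v_0\oplus N$ that are generated by a vector $v_0$ of degree zero and have $\ch N=\ch\n_S$.
\end{proposition}

\begin{proof}
Let $\cC$ be a graded subspace with the required dimensions. It is a left coideal if and only if $J=\cC^\perp$ is a left ideal. Assume this, and let $j\in S$.

Since $\cC_{\al_j}=0$, we have $\ff\theta_j\subset J$, that is, $r_j(\cC)=0$. For homogeneous $x\in\cC$, formula \eqref{eq:comm} then shows that $F_j\triangleright x=[F_j,x]K_j$ is a multiple of ${}_jr(x)$, which lies in $\cC$. So only invariance under $E_j$ remains to be considered.

Regard $\ff$ as the Verma module of highest weight zero. For $x\in\ff_\mu$ and $y\in\ff_{\mu+\al_j}$ we have
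\[
E_j\triangleright x=\theta_jx-q^{(\al_j,\mu)}x\theta_j,\qquad
E_jy=\frac{q^{-(\al_j,\mu)}{}_jr(y)-r_j(y)}{q_j-q_j^{-1}} .
\]
By \eqref{eq:form}, these maps are transposes up to a nonzero scalar in each degree. Hence $E_j\triangleright\cC\subset\cC$ if and only if $E_jJ\subset J$. Finally, any $S$-module generated in degree zero by one vector is a quotient of the Verma module, compatibly with the $E_j$.
\end{proof}

We keep the notation $M=\K v_0\oplus N$ for the dual module.

\begin{definition}\label{def:regular}
A coideal quantization is \emph{regular} if, for some $R$ as above, the positive-degree part of $(\ff_Rv_0)\otimes\Bbbk$ is isomorphic to $\n_S$ as a graded $\n$-module.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $N$ be an $S$-module with $\ch N=\ch\n_S$, generated by the lines $N_{\al_i}$ with $i\notin S$. Then $N$ comes from a coideal quantization. If an $S$-module has a graded $\ff_R$-lattice reducing to $\n_S$, then it comes from a regular one.
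\end{lemma}

\begin{proof}
Choose nonzero $v_i\in N_{\al_i}$ for $i\notin S$. Put $F_iv_0=v_i$ for these $i$, and $F_jv_0=E_jv_0=0$ for $j\in S$. The Serre relations hold on $v_0$, because $(1-a_{ij})\al_i+\al_j$ is not a root. The commutation relations hold on $v_0$, because $E_jv_i=0$ for degree reasons. So Proposition~\ref{prop:dual} applies.

For the last claim, let the $v_i$ generate the corresponding components of the lattice. By Nakayama's lemma they generate the whole lattice.
\end{proof}

\begin{lemma}\label{lem:products}
If $S=I\setminus\{s\}$, the component of $\al_s$-degree $n$ of a coideal quantization lies in the $n$-fold product of its component of $\al_s$-degree one.
\end{lemma}

\begin{proof}
Let $A$ be the subalgebra generated by the component of degree one, and let $\ff_S$ be generated by the $\theta_j$ with $j\in S$. Both $A$ and $\n^q_S$ lie in the subalgebra $A'=\bigcap_{j\in S}\ker r_j$. Since $\theta_s\in A$ and $A$ is stable under each $E_j\triangleright$, we have $\ff=A\,\ff_S$.

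Write $x\in A'$ as $\sum a_ky_k$, with $a_k\in A$ and $\{y_k\}$ a homogeneous basis of $\ff_S$. We have $r_j(ay)=a\,r_j(y)$ for $a\in A$. If some $y_k$ of positive height occurs, take one of maximal height. By nondegeneracy of the form, a suitable combination of nonempty products of the $r_j$ sends $x$ to $a_k$, so $a_k=0$. Hence $A'=A$.
\end{proof}

\subsection{Finite type}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Replacing $I$ by $S_{k+1}$, it suffices to consider $S=I\setminus\{s\}$. The statement on products is Lemma~\ref{lem:products}.

\emph{Existence.} Let $V$ be the finite-dimensional $U_q(\g)$-module with the character of $\g$. Let $N\subset V$ be the sum of the weight spaces $V_{-\be}$, where $\be$ runs over the roots of $\n_S$. This is an $S$-module.

If such a $\be$ is not simple, then $\be-\al_i$ is a root of $\n_S$ for some $i$. The $\al_i$-string of $V$ through $-\be$ has one-dimensional weight spaces, so it is a simple $U_{q_i}(\sltwo)$-module. Therefore $N_\be=F_iN_{\be-\al_i}$, and Lemma~\ref{lem:extend} applies.

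\emph{Uniqueness.} We show by induction on height that $\cC_\be$ is determined, starting from $\cC_{\al_s}=\K\theta_s$. If $\be-\al_j$ is a root of $\n_S$ for some $j\in S$, the same argument with strings gives $\cC_\be=E_j\triangleright\cC_{\be-\al_j}$. Otherwise $\cC_\be$ is contained in
\[
\{x\in\ff_\be:\ {}_jr(x)=0\text{ for all }j\in S,\ {}_sr(x)\in\cC_{\be-\al_s}\}.
\]
The map ${}_sr$ is injective on this space. So the space has dimension at most one, and it equals $\cC_\be$.
\end{proof}

From now on $q$ is transcendental. The module $V$ has a lattice reducing to $\g$. Hence the same $N$ and Lemma~\ref{lem:extend} give a regular quantization for every $S\subsetneq I$ in finite type.

\section{Affine type}\label{sec:affine}

\subsection{A singular matrix}

Let $\g$ be affine with null root $\delta$. Call $\nu=k\delta$, with $k\ge2$, a \emph{period} if $\dim\g_\nu=|I|-1$ and $\dim\g_{\nu+\ga}=\dim\g_\ga$ for all $\ga\ne0,-\nu$. The element $6\delta$ is always a period, and in untwisted type every $k\delta$ with $k\ge2$ is one \cite[6.3, 8.3]{Kac}.

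Let $N$ come from a coideal quantization for some $S\subsetneq I$, and fix a period $\nu$. Choose basis vectors $v_i^\pm$ of the lines $N_{\nu\pm\al_i}$. Define $u_j\in N_\nu$ and scalars $c_{ij}$ by
\[
u_j=F_jv_j^-,\qquad F_iu_j=c_{ij}v_i^+ .
\]
For $j\in S$ we have $c_{jj}\ne0$, by the representation theory of $U_{q_j}(\sltwo)$.

\begin{lemma}\label{lem:matrix}
The matrix $(c_{ij})$ is singular. For $i\ne j$ we have $c_{ij}=0$ if $a_{ij}=0$, and in general
\begin{equation}\label{eq:edge}
[2]_i[2]_j\,c_{ij}c_{ji}=[a_{ij}]_i[a_{ji}]_j\,c_{ii}c_{jj}.
\end{equation}
\end{lemma}

\begin{proof}
The $|I|$ vectors $u_j$ lie in a space of dimension $|I|-1$, so the matrix is singular. Since $\al_j-\al_i$ and $2\al_i$ are not roots, $F_jv_i^-=0$ and $F_i^3v_i^-=0$. If $a_{ij}=0$, the first equation gives $F_ju_i=F_iF_jv_i^-=0$.

Let $a=-a_{ij}>0$. Only two terms of the Serre relation survive on $v_i^-$, and they give
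\[
F_i^{a-1}\bigl([2]_i\,c_{ji}F_iv_j^+-[a]_i\,c_{ii}F_jv_i^+\bigr)=0 .
\]
For $1\le m\le a$ the space $N_{\nu+\al_j+m\al_i}$ is a line. For $m\ge2$, the element $\al_j+m\al_i-\al_l$ is a root only when $l=i$. As $M$ is cyclic, $F_i$ maps each of these lines onto the next. So the vector in brackets is zero.

Exchanging $i$ and $j$ gives a second linear relation between $F_iv_j^+$ and $F_jv_i^+$. By cyclicity these two vectors span $N_{\nu+\al_i+\al_j}\neq0$. Hence the determinant of the two relations vanishes, which is \eqref{eq:edge}.
\end{proof}

When $S=I\setminus\{s\}$, the \emph{level} of $\be$ is $\be_s$.

\begin{lemma}\label{lem:level}
Let $S=I\setminus\{s\}$.
\begin{enumerate}
\item The map $F_s$ from level $\nu_s-1$ to level $\nu_s$ is determined by $u_s$ and the action of the $E_j$.
\item Every connected component of $S$ contains a node $j$ with $c_{js}\ne0$.
\item We have $c_{sj}\ne0$ for some $j\in S$.
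\end{enumerate}
\end{lemma}

\begin{proof}
By periodicity, level $\nu_s-1$ has the character of a simple $\fl_S$-module, and $v_s^-$ is its lowest weight vector. So this level is spanned by products of the $E_j$ applied to $v_s^-$. These operators commute with $F_s$, which proves (1).

By cyclicity it follows that $u_s$ generates level $\nu_s$ as a $U_q(\fl_S)$-module. That level has the character of $[\fl_S,\fl_S]$, with $N_\nu$ as zero weight space. If $F_ju_s=0$ for all $j$ in a component of $S$, this component would act trivially on $u_s$, hence on the whole level. This proves (2).

Finally, $N_\nu$ is spanned by the $u_j$ with $j\in S$, and $N_{\nu+\al_s}=F_sN_\nu$ by cyclicity. This proves (3).
\end{proof}

\subsection{Trees}

\begin{proposition}\label{prop:trees}
Let $\g$ be affine and not of type $A_n^{(1)}$. Then $\n_S$ has no coideal quantization if $|I\setminus S|=1$, and no regular one for any $S\subsetneq I$.
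\end{proposition}

\begin{proof}
The diagram is a tree. We first show that all $c_{ii}$ are nonzero. In the regular case this follows by specialization.

Let $S=I\setminus\{s\}$. Each component of $S$ contains exactly one neighbour of $s$. So Lemma~\ref{lem:level} gives a neighbour $j$ with $c_{js}c_{sj}\ne0$, and \eqref{eq:edge} gives $c_{ss}\ne0$.

For a tree, the determinant is a sum over sets $\mathcal M$ of disjoint edges. By \eqref{eq:edge},
\[
\frac{\det(c_{ij})}{\prod c_{ii}}=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}\Bigl(-\frac{[a_{ij}]_i[a_{ji}]_j}{[2]_i[2]_j}\Bigr).
\]
The factor attached to an edge has degree $-(\al_i+\al_j,\al_i+\al_j)$ in $q$. This is negative, since $\al_i+\al_j$ is not a multiple of $\delta$. The sum is therefore $1+O(q^{-1})$, contradicting Lemma~\ref{lem:matrix}.
\end{proof}

\subsection{Cycles}

\begin{proposition}\label{prop:cycles}
In type $A_n^{(1)}$, the nilradical $\n_S$ has a regular coideal quantization for every $S\subsetneq I$. If $|I\setminus S|=1$, the total number of coideal quantizations is one for $n=1$ and two for $n\ge2$.
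\end{proposition}

\begin{proof}
Let $V$ be the $U_q(\mathfrak{sl}_{n+1})$-module with the adjoint character. Jimbo's evaluation homomorphism \cite{Ji} extends its action to the quantum loop algebra. The loop module $V[t^{\pm1}]$ has a lattice reducing to $\mathfrak{sl}_{n+1}[t^{\pm1}]$. Take the weight spaces $-\be$ with $\be$ a root of $\n_S$, and apply Lemma~\ref{lem:extend}.

To count, we may assume $S=\{1,\dots,n\}$. Every level of $N$ is isomorphic to $V$. By Lemma~\ref{lem:level}(1), the module is determined by the lines $\ell_k=\K u_0\subset V_0$ for the periods $k\delta$, $k\ge2$. For $n=1$ we have $\dim V_0=1$, which gives uniqueness.

Let $n\ge2$, and consider the cyclic products
\[
p=c_{01}c_{12}\cdots c_{n0},\qquad p'=c_{10}c_{21}\cdots c_{0n}.
\]
Suppose that $c_{00}=0$. Then $c_{01}c_{10}=c_{0n}c_{n0}=0$ by \eqref{eq:edge}, while neither $(c_{01},c_{0n})$ nor $(c_{10},c_{n0})$ is zero by Lemma~\ref{lem:level}. So exactly one of $p,p'$ is nonzero, and it equals the determinant up to sign. This is impossible, so $c_{00}\ne0$.

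Put $z=p/\prod c_{ii}$ and $z'=p'/\prod c_{ii}$. Equation \eqref{eq:edge} and the expansion of the determinant give
\[
zz'=[2]^{-2n-2},\qquad
[2]^{-n-1}(q^{n+1}+q^{-n-1})+(-1)^n(z+z')=0 .
\]
Hence $z$ and $z'$ are the two distinct numbers $(-[2])^{-n-1}q^{\pm(n+1)}$.

Fix the vectors $v_j^\pm\in V$ for $j\in S$. By \eqref{eq:edge}, $z$ is a fixed nonzero multiple of $c_{n0}/c_{10}$, and this ratio determines $\ell_k$. So each $\ell_k$ has at most two possible values. Moreover, $z$ is a fixed multiple of $c_{01}/c_{0n}$, which is determined by $\ell_{k+1}$. Thus $\ell_{k+1}$ determines $\ell_k$, and there are at most two sequences $(\ell_k)$.

The diagram reflection fixing $0$ permutes the quantizations and exchanges $z$ with $z'$. So there are exactly two.
\end{proof}

\section{Relations of admissible modules}\label{sec:relations}

In this section $C$ denotes a constant independent of the degree, which may change from line to line. A statement holds in \emph{large} degrees if it holds outside a finite set of degrees.

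\subsection{Admissible modules}

An \emph{$i$-line} of a module $X$ is a subspace $\bigoplus_nX_{\be+n\al_i}$. The number $|\be|_i$ is constant along it.

\begin{definition}
A finitely generated module $X$ is \emph{admissible} if its lines are finite-dimensional and the map $F_i^n\colon X_\be\to X_{\be+n\al_i}$ is bijective for all but finitely many pairs $(i,\be)$ with $n=w_i(\be)\ge0$.
\end{definition}

The aim of the section is the following bound.

\begin{proposition}\label{prop:tor}
Let $X$ be admissible, and suppose that all its degrees are roots. There is a constant $C$ such that $\Tor_1^{\ff}(\K,X)_\be=0$ for every antidominant $\be$ with $g(\be)>C|\be|$.
\end{proposition}

\begin{lemma}\label{lem:E}
Let $X$ be admissible. There are operators $E_i$ and an integer $h$ such that the defining relations of $U_q(\g)$ hold on $X_\be$ whenever $|\be|\ge h$.
\end{lemma}

\begin{proof}
On all but finitely many $i$-lines, the Jordan blocks of $F_i$ are symmetric about weight zero. On these there is a unique $E_i$ defining a $U_{q_i}(\sltwo)$-module. Put $E_i=0$ on the others.

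Linear maps $\phi$ between two such $i$-lines form a finite-dimensional $U_{q_i}(\sltwo)$-module under
\[
E_i\cdot\phi=[E_i,\phi]K_i^{-1},\qquad F_i\cdot\phi=F_i\phi-K_i^{-1}\phi K_iF_i .
\]
For $j\ne i$, the map $F_j$ has weight $-a_{ij}$, and the Serre relation says that $F_i^{1-a_{ij}}$ kills it. So it is a highest weight vector, which means $[E_i,F_j]=0$.

Consequently $E_j$ commutes with $F_i$ on almost all $i$-lines. There it is a lowest weight vector of weight $a_{ij}$ for $\triangleright$, which gives the Serre relation for the $E$'s. Only finitely many degrees have been excluded.
\end{proof}

In particular, $u^+\colon X_\be\to X_\ga$ is well defined for $u\in\ff_{\be-\ga}$ and $|\ga|\ge h$.

\subsection{Norms}

Fix a finite homogeneous generating set $G$ of an admissible $X$, and take $h$ larger than the heights of its elements. Write $X=P/J$ with $P$ free on $G$. Put $\widehat X=P/\ff_+J$, with projection $\pi\colon\widehat X\to X$.

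In large degrees $\ker\pi=\Tor_1^\ff(\K,X)$. Elements of $\ff_+$ kill $\ker\pi$, so they define maps $X\to\widehat X$. The lines of $\widehat X$ are finite-dimensional. We give each component of $X$ and of $\widehat X$ the norm with unit ball $\cL G$.

\begin{lemma}\label{lem:comm}
In $X$ and in $\widehat X$, every homogeneous $m$ satisfies $\cL m\subset q^C\cL G$. If a finite homogeneous set $G'$ generates a submodule of finite codimension, then $\cL G\subset q^C\cL G'$ in large degrees.
\end{lemma}

\begin{proof}
Write $u\in\cL$ as $\sum u_n\theta_j^{(n)}$ using (C2). Then
\[
uF_jm=\sum_n[n+1]_j\,u_n\theta_j^{(n+1)}m .
\]
Only boundedly many $n$ contribute, because a power of $F_j$ kills $m$. Hence $\cL F_jm\subset q^C\cL m$, and iteration proves the first claim.

By (C1), every $b\ne1$ in $\mathbf B$ lies in some $\ff\theta_j$. By (C2) and $|[n]_j|\ge1$, it then lies in $\cL\theta_j$. Therefore, in large degrees, $\cL G$ is contained in the sum of the $\cL wm$, where $m\in G$ and $w$ runs over words of a given length. For a suitable length all $wm$ lie in $\ff G'$, and the argument of the first paragraph applies to $G'$.
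\end{proof}

\begin{lemma}\label{lem:strings}
The following hold in large degrees $\be$.
\begin{enumerate}
\item If $x=\sum F_i^{(n)}x_n$ is the string decomposition of $x\in X_\be$, then $\|x_n\|\le|q|^C\|x\|$.
\item Let $y\in X_{\be-n\al_i}$, with $n\ge1$ and $E_iy=0$. Then $F_i^{(n)}y\in\widehat X_\be$ has norm at most $|q|^C\|y\|$, and it is zero if its image in $X$ is zero.
\item Every $x\in\widehat X_\be$ is a sum $\sum_i\sum_{n\ge1}F_i^{(n)}x_{i,n}$ with $x_{i,n}\in X$, $E_ix_{i,n}=0$ and $\|x_{i,n}\|\le|q|^C\|x\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$. Let $G_i$ be a homogeneous basis of $\ker E_i$ on the $i$-lines with $|\ga|_i=h$. It generates the sum of the $i$-lines with $|\ga|_i\ge h$, which has finite codimension. On this submodule, $\cL G_i$ and $\cL G$ differ by a bounded factor, by Lemma~\ref{lem:comm}.

For $m\in G_i$, choose $\Lambda$ with $\Lambda_i=w_i(\deg m)$ and the other $\Lambda_j$ large. Then $u\mapsto um$ defines a map $V(\Lambda)\to X$. It commutes with $E_i$, because $E_im=0$ and the weights for $K_i$ agree. So it respects string decompositions, and (1) follows from (C3).

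In large degrees these maps lift to $\widehat X$. The vector $y$ in (2) is a sum of images of vectors $y_m\in V(\Lambda)$ killed by $E_i$, lying in multiples of $\cL(\Lambda)$ by scalars of size at most $|q|^C\|y\|$. The vector $F_i^{(n)}y\in\widehat X$ is the sum of the images of the $F_i^{(n)}y_m$. So (C3) and Lemma~\ref{lem:comm} give the bound. If $y\ne0$ and $F_i^{(n)}y=0$ in $X$, then $n$ exceeds the weight of $y$, and all $F_i^{(n)}y_m$ vanish.

For (3), use (C1) to write $x=\sum x^i$ with $x^i\in F_iX$ and $\|x^i\|\le\|x\|$. Expand $x^i=\sum_{n\ge1}F_i^{(n)}x_{i,n}$ with $E_ix_{i,n}=0$. By (2) we may drop the terms that vanish in $X$. Now apply (1) to $\pi(x^i)$.
\end{proof}

\begin{lemma}\label{lem:gram}
Fix $\ga$ with $|\ga|\ge h$. For all $\be$, all $u\in\cL_{\be-\ga}$ and all $x\in X_\be$,
\[
\|u^+x\|\le|q|^{g(\be)/2+C|\be|}\|x\| .
\]
\end{lemma}

\begin{proof}
The sum of the dual spaces $X_\be^*$ with $|\be|\ge h$ is a module, on which $F_i$ acts by the transpose of $E_i$. Let $Y$ be the submodule generated by the components of height at most $|\ga|+1$. The commutation relations show that, in large degrees, $Y$ is stable under the transposes of the $F_i$. So $Y$ is admissible, these transposes are its operators $E_i$ on almost all lines, and Lemma~\ref{lem:strings} applies to it.

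Let $x_n\in X$ and $y_m\in Y$ be killed by $E_i$, and let $x_n$ have weight $l=w_i(\be-n\al_i)\ge n$. In degree $\be$ we have
\[
\langle F_i^{(m)}y_m,F_i^{(n)}x_n\rangle=\delta_{mn}\genfrac[]{0pt}{}{l}{n}_i\langle y_n,x_n\rangle .
\]
The binomial coefficient has absolute value $|q|^{d_in(l-n)}$, and
\[
2d_in(l-n)=g(\be)-g(\be-n\al_i).
\]

Let $a(\be)$ be the norm of the pairing on $Y_\be\times X_\be$, divided by $|q|^{g(\be)/2}$. Apply Lemma~\ref{lem:strings}(3) to $X$ and Lemma~\ref{lem:strings}(1) to $Y$. This gives $a(\be)\le|q|^C\max_{\be'<\be}a(\be')$ in large degrees, so $a(\be)\le|q|^{C|\be|}$.

For $\phi\in X_\ga^*$ we have $\phi(u^+x)=\langle\sigma(u)\phi,x\rangle$. The claim now follows from (C1) and Lemma~\ref{lem:comm}.
\end{proof}

\subsection{A truncated Casimir operator}

\begin{proof}[Proof of Proposition~\ref{prop:tor}]
For $|\ga|\ge h$, define $\Pi_\ga$ on $\widehat X_\be$ by
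\[
\Pi_\ga=\sum_{b\in\mathbf B_{\be-\ga}}b^-(b^*)^+\pi\quad(\ga<\be),
\]
together with $\Pi_\be=\mathrm{id}$ and $\Pi_\ga=0$ for $\ga\not\le\be$. Put $\zeta(\be,\ga)=(-1)^{|\be-\ga|}q^{(\rho,\be+\ga)-(\be,\ga)}$, and
\[
Z=\sum_{|\ga|\ge h}\zeta(\be,\ga)\Pi_\ga,\qquad
Z_i=\sum_{|\ga|_i\ge h}\zeta(\be,\ga)\Pi_\ga .
\]
These operators descend to $X$. In large degrees, $Z$ acts on $\ker\pi$ by $\zeta(\be,\be)=q^{\kappa(\be)}$. We bound the norm of $Z$ in three steps.

\emph{Commutation.} Let $\Pi^i_\ga=\sum_{b\in\mathbf B_{\be-\ga}}b^-F_i(b^*)^+$, a map $X_\be\to\widehat X_{\be+\al_i}$. By \eqref{eq:form}, summing over the basis in adjacent degrees,
\begin{align*}
\sum b\otimes r_i(b^*)&=(1-q_i^{-2})\sum b\theta_i\otimes b^*,\\
\sum b\otimes{}_ir(b^*)&=(1-q_i^{-2})\sum\theta_ib\otimes b^* .
\end{align*}
For $|\ga|_i\ge h$, formula \eqref{eq:comm} therefore gives, on $X_\be$,
\[
\Pi_\ga F_i=\Pi^i_{\ga-\al_i}+q^{-(\be+\rho,\al_i)}\Pi^i_\ga-q^{(\ga-\rho,\al_i)}F_i\Pi_\ga .
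\]
Multiply by $\zeta(\be+\al_i,\ga)$ and sum over $\ga$. The terms $\Pi^i_\ga$ cancel along each $i$-line, and we obtain $Z_iF_i=F_iZ_i$ as maps $X\to\widehat X$. In particular $Z_i$ preserves $\ker E_i\cap X_\be$ for $|\be|_i\ge h$, since this space is the kernel of a power of $F_i$.

\emph{Boundary terms.} The difference $Z-Z_i$ involves only finitely many $\ga$. For these, $|\zeta(\be,\ga)|\le|q|^{C|\be|}$. Lemmas~\ref{lem:comm} and~\ref{lem:gram} give
\[
\|Z-Z_i\|\le|q|^{g(\be)/2+C|\be|}\quad\text{in degree }\be .
\]

\emph{Induction.} Decompose $x\in\widehat X_\be$ by Lemma~\ref{lem:strings}(3). Each term satisfies
\[
ZF_i^{(n)}x_{i,n}=(Z-Z_i)F_i^{(n)}x_{i,n}+F_i^{(n)}Z_ix_{i,n},
\]
and Lemma~\ref{lem:strings}(2) applies to $Z_ix_{i,n}$. Thus the norm of $Z$ in a large degree $\be$ is at most $|q|^C$ times the largest of two kinds of quantities: its norms in the degrees $\be'<\be$ of $X$, and the boundary bounds in these degrees and in degree $\be$.

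Let $\bar g(\be)$ be the maximum of $g$ over $\be$ and the degrees $\be'<\be$ of $X$. Induction on height gives
\[
\|Z\|\le|q|^{\bar g(\be)/2+C|\be|}\quad\text{on }\widehat X_\be .
\]
For antidominant $\be$ we have $\bar g(\be)=g(\be)$, by Lemma~\ref{lem:norm}. If $\ker\pi$ is nonzero in such a large degree, then
\[
g(\be)\le\kappa(\be)\le g(\be)/2+C|\be| ,
\]
so $g(\be)\le2C|\be|$. Increasing the constant takes care of the remaining degrees.
\end{proof}

\section{Indefinite type}\label{sec:indefinite}

\subsection{Growth of the root multiplicities}

\begin{proposition}\label{prop:indef}
Let $\g$ be of indefinite type, and let $S$ be of finite type. Then $\n_S$ has no regular coideal quantization.
\end{proposition}

\begin{proof}
Suppose there is one. Almost all lines of $\n_S$ are complete root strings of $\g$, so specialization shows that $N$ is admissible.

\emph{Step 1: the coefficient of $x^\be$ in $D\ch\n_S$ vanishes for antidominant $\be$ with $g(\be)>C|\be|$.} Since $\ch\ff=1/D$, this coefficient equals
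\[
\sum_k(-1)^k\dim\Tor_k^\ff(\K,N)_\be .
\]
For $C$ large, the term $k=0$ vanishes by finite generation, and the term $k=1$ by Proposition~\ref{prop:tor}.

The bar complex of the lattice in $N$ consists of finite free $R$-modules in each degree. Hence $\dim\Tor_k^\ff(\K,N)_\be\le\dim H_k(\n,\n_S)_\be$. The module $\n/\n_S$ has a finite filtration with trivial quotients. By \eqref{eq:laplace}, its homology vanishes in degree $\be$ unless $\kappa(\be-\ga)=0$ for some $\ga$ in a fixed finite set. This condition forces $g(\be)\le C|\be|$. So for our $\be$ and all $k\ge2$,
\[
H_k(\n,\n_S)_\be=H_k(\n,\n)_\be=0
\]
by Proposition~\ref{prop:nakano}.

\emph{Step 2: $\dim U(\n)_\be=e^{o(|\be|)}$ for antidominant $\be$ with $g(\be)\le C|\be|$.} It suffices to treat sequences with $|\be|\to\infty$ and $\be/|\be|\to\xi$. Then all $w_i(\xi)\ge0$ and $g(\xi)=0$. So $w_j(\xi)=0$ on the support $J$ of $\xi$, and the components of $J$ are affine \cite[Corollary 4.3]{Kac}.

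The series $D$ is holomorphic on the open unit polydisc. It has no zeros where $x_i=0$ for all $i\notin J$, because affine root multiplicities are bounded. Given $\varepsilon>0$, the function $1/D$ is therefore holomorphic near a closed polydisc with radii $1-\varepsilon$ on $J$ and some $\eta>0$ elsewhere. Cauchy's estimate gives
\[
\dim U(\n)_\be=O\bigl((1-\varepsilon)^{-|\be|}\eta^{-o(|\be|)}\bigr),
\]
which proves the claim.

\emph{Step 3.} Let $\chi=\sum\chi_\be x^\be$ be the product of $D$ with the character of the positive imaginary root spaces. It differs from $D\ch\n_S$ and from $D\ch\n$ by series with polynomially bounded coefficients. Moreover, $|\chi_\be|$ is at most a polynomial times $\dim U(\n)_\be$. Steps 1 and 2 show that $\chi_\be$ grows subexponentially on antidominant $\be$.

The positive imaginary roots and their multiplicities are $W$-invariant, so
\[
\chi_{s_i\be+\al_i}=-\chi_\be .
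\]
If $w_i(\be)<0$, then either $s_i\be+\al_i=\be$ and $\chi_\be=0$, or $s_i\be+\al_i$ has smaller height. Hence all $\chi_\be$ grow subexponentially.

Set all $x_i=t$, and let $m(t)=\sum m_nt^n$ be the resulting Hilbert series of $\n$. We have shown that $D(t)m(t)$ is holomorphic in the unit disc, so $m$ is meromorphic there. Its radius of convergence $t_0$ satisfies $0<t_0<1$, by exponential growth. By Pringsheim's theorem $t_0$ is a singularity, hence a pole. Just below $t_0$ we get
\[
0<D(t)=\prod_n(1-t^n)^{m_n}\le e^{-m(t)}\le e^{-c/(t_0-t)}
\]
for some $c>0$. So the nonzero holomorphic function $D$ vanishes to infinite order at $t_0$, a contradiction.
\end{proof}

\subsection{Rank two}

\begin{lemma}\label{lem:ranktwo}
Let $I=\{s,j\}$ and $S=\{j\}$. Put $a=-a_{sj}$ and $b=-a_{js}$, and suppose that $ab>4$. Then every coideal quantization of $\n_S$ is regular.
\end{lemma}

\begin{proof}
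We work over $\Bbbk$. Let $\overline M=(\ff_Rv_0)\otimes\Bbbk$, and let $M'=\Bbbk\oplus\n_S$ be built from the adjoint action as in Lemma~\ref{lem:extend}. In both, $F_j$ and $F_s^2$ kill the generator. So both are quotients of the simple integrable $\g$-module $L$ of highest weight $\omega_s$. The two kernels are stable under $E_j$ and have the same character. We show that they coincide.

A superscript $(n)$ denotes the part of $\al_j$-degree $n$. Write $[k,l]$ for a Jordan block of $F_s$ running from $\al_s$-degree $k$ to $l$. A sum of blocks with $k+l=c$ is an $\sltwo$-module. Suppose that a graded $F_s$-stable subspace of it has dimensions symmetric under $k\mapsto c-k$. Then it is an $\sltwo$-submodule, since the injective maps $F_s^{c-2k}$ on it are bijective.

We have $\n^{(1)}=[0,a]$, $L^{(0)}=[0,1]$ and $L^{(1)}=[1,a]$. Both kernels vanish for $n\le1$.

For $n=2$, the Clebsch--Gordan rule for $\n^{(1)}\otimes L^{(1)}$ and $\Lambda^2\n^{(1)}$ gives
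\[
L^{(2)}=\bigoplus_{k_0\le k\le a}[k,2a+1-k],\qquad
\n^{(2)}=\bigoplus_{\substack{k_0\le k\le a\\ k\text{ odd}}}[k,2a-k].
\]
Here $k_0=1$ if $b\ge2$. If $b=1$, the Serre relation removes the blocks with $k\le2$, and $k_0=3$.

Let $y_k$ generate the block $[k,2a+1-k]$, with $E_sy_k=0$. As $L$ is simple, $E_jy_k\ne0$. We scale these vectors so that $E_jy_k=F_sE_jy_{k-1}$, and put $y_{a+1}=0$. The kernel of $E_j$ on $L^{(2)}$ is generated under $F_s$ by the vectors $y_k-F_sy_{k-1}$, and it equals
\[
\bigoplus_{k_0<k\le a+1}[k,2a+2-k].
\]
This $\sltwo$-module is multiplicity-free and contains both kernels. Their character $\ch L^{(2)}-\ch\n^{(2)}$ is that of the sum of the blocks with even $k$. So both kernels equal that sum.

Now let $n\ge3$, and assume agreement below $n$. Both $\overline M^{(n)}$ and $\n^{(n)}$ are quotients of the $\sltwo$-module $\n^{(1)}\otimes\n^{(n-1)}$. The kernel $K$ of the first quotient has symmetric dimensions, so it is an $\sltwo$-submodule.

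The map induced by $E_j$ from this tensor product to $\n^{(n-1)}$ depends only on the lower degrees, and it kills $K$. Hence the image of $K$ in $\n^{(n)}$ is an $\sltwo$-submodule killed by $E_j$. If it were nonzero, it would contain a nonzero vector killed by both $E_s$ and $E_j$, contrary to \cite[Lemma 1.5]{Kac}. So $K$ is contained in the second kernel, and the two are equal by dimension.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Existence is given by the end of Section~\ref{sec:coideal} and by Proposition~\ref{prop:cycles}. Non-existence is given by Propositions~\ref{prop:trees} and~\ref{prop:indef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
All proper subdiagrams are of finite type, so $\n_1,\dots,\n_{r-1}$ have unique quantizations by Theorem~\ref{thm:finite}. For $\n_r$, use Propositions~\ref{prop:trees} and~\ref{prop:cycles} in affine type. In indefinite type of rank two, combine Lemma~\ref{lem:ranktwo} with Proposition~\ref{prop:indef}.
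\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
(1) Let $J$ be the given subdiagram, and let $k$ be minimal with $J\subset S_{k+1}$. The components of $\n_k^q$ whose degrees are supported in $J$ form a coideal quantization for $S_k\cap J\subset J$. Here $S_k\cap J$ omits exactly one node of $J$, and we have just seen that no such quantization exists.

(2) A simply laced diagram that is not of finite type has an affine subdiagram $J$, and $J$ is not $A_1^{(1)}$. For a chain passing through $J$, the number of quantizations is either zero or at least two, by Theorem~\ref{thm:count}. The converse is Theorem~\ref{thm:finite}.
\end{proof}

\appendix

\section{Homology with adjoint coefficients}\label{sec:appendix}

\begin{proposition}\label{prop:nakano}
If $\be$ is antidominant, then $H_k(\n,\Lambda^p\n)_\be=0$ for $k>p$.
\end{proposition}

\begin{proof}
It suffices to work over $\mathbb R$. Choose an orthonormal basis $x_a$ of root vectors, of degrees $\ga_a$, and write $[x_a,x_b]=\sum n_{ab}^cx_c$. The numbers $\mu_a=(2\rho-\be,\ga_a)$ are positive, and $\mu_c=\mu_a+\mu_b$ whenever $n_{ab}^c\ne0$.

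Consider the exterior algebra on generators $\xi_a,\eta_a$ of degree $\ga_a$, with left derivatives $\xi^a,\eta^a$. Put
\[
d=\sum n_{ab}^c\bigl(\tfrac12\xi_c\xi^b\xi^a+\eta_c\eta^b\xi^a\bigr),\qquad
d'=\sum n_{ab}^c\bigl(\tfrac12\eta_a\eta_b\eta^c+\eta_a\xi_b\xi^c\bigr).
\]
The $d$-homology of the part with $k$ factors $\xi$ and $p$ factors $\eta$ is $H_k(\n,\Lambda^p\n)$. We claim that in degree $\be$
\begin{equation}\label{eq:L}
dd'+d'd=\mathsf L,\qquad \mathsf L=\sum\mu_a\eta_a\xi^a .
\end{equation}

For $t\ne0$, change generators to $u_a=\eta_a/t$ and $v_a=\xi_a-\eta_a/t$. The corresponding derivatives are $u^a=t\eta^a+\xi^a$ and $v^a=\xi^a$. Put
\[
\partial_u=\tfrac12\sum n_{ab}^cu_cu^bu^a,\qquad
\partial_u^*=\tfrac12\sum n_{ab}^cu_au_bu^c,
\]
and define $\partial_v,\partial_v^*$ in the same way. Substitution gives
\[
\partial_u+\partial_v=d+O(t),\qquad t(\partial_u^*-\partial_v^*)=d'+O(t).
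\]
Let $\be_u$ and $\be_v$ be the degrees in the two sets of generators, so that $\be=\be_u+\be_v$. By \eqref{eq:laplace}, the anticommutator of the two left-hand sides is
\[
\tfrac t2\bigl(\kappa(\be_u)-\kappa(\be_v)\bigr)
=\tfrac t2\sum\mu_a(u_au^a-v_av^a)=\mathsf L+O(t).
\]
This proves \eqref{eq:L}.

Now make the monomials in $\xi,\eta$ orthogonal, with $\|\xi_a\|^2=\mu_a$ and $\|\eta_a\|^2=\mu_a^{-1}$. The adjoint of $\mathsf L$ is $\mathsf L^\dagger=\sum\mu_a^{-1}\xi_a\eta^a$, and $[\mathsf L^\dagger,\mathsf L]=k-p$. Using $\mu_c=\mu_a+\mu_b$ and the antisymmetry of $n_{ab}^c$, we find
\begin{align*}
[\mathsf L^\dagger,d]&=-\sum n_{ab}^c\Bigl(\frac{\mu_c}{2\mu_a\mu_b}\eta_c\eta^b\eta^a+\frac{\mu_a}{\mu_b\mu_c}\xi_c\eta^b\xi^a\Bigr)=-d'^\dagger,\\
[\mathsf L^\dagger,d']&=\sum n_{ab}^c\Bigl(\frac{\mu_c}{2\mu_a\mu_b}\xi_a\xi_b\xi^c+\frac{\mu_a}{\mu_b\mu_c}\eta_a\xi_b\eta^c\Bigr)=d^\dagger .
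\end{align*}
Taking the commutator of $\mathsf L^\dagger$ with \eqref{eq:L} yields
\[
dd^\dagger+d^\dagger d=d'd'^\dagger+d'^\dagger d'+(k-p).
\]
For $k>p$ the right-hand side is positive definite. The complex is finite-dimensional in degree $\be$, so its homology vanishes there.
\end{proof}

\begin{thebibliography}{RTF}

\bibitem[AN]{AN} Y. Akizuki, S. Nakano, \emph{Note on Kodaira--Spencer's proof of Lefschetz theorems}, Proc. Japan Acad. 30 (1954).

\bibitem[CHP]{CHP} A. Carotenuto, C. Hohlweg, P. Papi, \emph{Convex orders in root systems and quantum tangent spaces}, arXiv:2610.35091.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. 32 (1985).

\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski, C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008).

\bibitem[FW]{FW} D. Fuchs, C. Wilmarth, \emph{Laplacian spectrum for the nilpotent Kac--Moody Lie algebras}, arXiv:0808.0890.

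\bibitem[GK]{GK} O. Gabber, V. Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. 5 (1981).

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.

\bibitem[Ji]{Ji} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986).

\bibitem[JL]{JL} A. Joseph, G. Letzter, \emph{Separation of variables for quantized enveloping algebras}, Amer. J. Math. 116 (1994).

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge Univ. Press, 1990.

\bibitem[Kas]{Kas} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).

\bibitem[Ku]{Ku} S. Kumar, \emph{Geometry of Schubert cells and cohomology of Kac--Moody Lie-algebras}, J. Differential Geom. 20 (1984).

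\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} M. Matassa, \emph{Equivariant quantizations of the positive nilradical and covariant differential calculi}, arXiv:2404.18544.

\bibitem[OS]{OS} R. \'O Buachalla, P. Somberg, \emph{Lusztig's positive root vectors and a Dolbeault complex for the $A$-series full quantum flag manifolds}, arXiv:2312.13493.

\bibitem[RTF]{RTF} N. Reshetikhin, L. Takhtadzhyan, L. Faddeev, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. 1 (1990).

\bibitem[Sl]{Sl} W. Slofstra, \emph{A Brylinski filtration for affine Kac--Moody algebras}, arXiv:1012.2095.

\bibitem[Te]{Te} C. Teleman, \emph{Lie algebra cohomology and the fusion rules}, Comm. Math. Phys. 173 (1995).

\end{thebibliography}

\end{document}
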